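# A short proof of the box-complex model structure on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsushita proved that the category of graphs has a model structure, Quillen equivalent to $\mathbb Z_2$-spaces, whose weak equivalences are detected by the box complex. We give a short proof by puncturing cells. A subdivided simplex with its barycentre removed folds onto its boundary, and these folds survive any attaching map. One application of the gluing lemma then gives both the model structure and the Quillen equivalence. The argument also proves Matsushita's theorems on general Hom complexes, with a sharp bound on the number of subdivisions.

## 1. Introduction

### Notation

A *graph* is a set with a symmetric relation $\sim$. Loops and infinite graphs are allowed. The category $\mathcal G$ of graphs is complete and cocomplete. The vertex set of a colimit is the colimit of the vertex sets, and its edges are the images of edges. In particular, finite graphs are finitely presentable.

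Fix a finite group $\Gamma$ and a finite connected right $\Gamma$-graph $T$ with at least one edge. The $\Gamma$-poset $\operatorname{Hom}(T,G)$ consists of the functions $\eta$ from $V(T)$ to nonempty subsets of $V(G)$ such that $t\sim t'$ implies $x\sim x'$ for all $x\in\eta(t)$ and $x'\in\eta(t')$. It is ordered by inclusion. The *box complex* is $B(G)=\operatorname{Hom}(K_2,G)$, where $\mathbb Z_2$ flips the edge $K_2$.

Let $\Sigma^n$ be the graph on $[n]=\{0,\dots,n\}$ with all edges and loops, and put $\mathbf 1=\Sigma^0$. For a simplicial set $K$, let $RK$ be the graph on $K_0$ in which two vertices are adjacent if they lie in a common simplex. It is *reflexive*: every vertex has a loop. Define $S:\mathcal G\to\mathbf{sSet}^\Gamma$ and $A:\mathbf{sSet}^\Gamma\to\mathcal G$ by
$$(SG)_n=\mathcal G(T\times\Sigma^n,G),\qquad AK=(T\times RK)\big/\big((t\gamma,v)=(t,\gamma v)\big).$$
A $\Gamma$-map $K\to SG$ and a homomorphism $AK\to G$ both amount to a homomorphism $\phi:T\times RK\to G$ with $\phi(t\gamma,v)=\phi(t,\gamma v)$. So $A\dashv S$. Since $T\times\Sigma^n$ is finite, $S$ preserves filtered colimits. With Kan's functors $\mathrm{Sd}\dashv\mathrm{Ex}$ we obtain the adjunction
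$$F=A\circ\mathrm{Sd}^k\ \dashv\ U=\mathrm{Ex}^k\circ S.$$

A map in $\mathbf{sSet}^\Gamma$ is an *equivalence* if it is a weak equivalence on $H$-fixed points for every subgroup $H$. Let $I$ be the set of inclusions $\Gamma/H\times\partial\Delta^n\subset\Gamma/H\times\Delta^n$, and $J$ the set of inclusions $\Gamma/H\times\Lambda^n_i\subset\Gamma/H\times\Delta^n$.

Call a subgroup $H$ *admissible* if the unit
$$\Gamma/H\to SA(\Gamma/H)=S(T/H),\qquad \gamma H\mapsto(t\mapsto t\gamma H),$$
is an equivalence. Condition (A) of [M1] says that every subgroup is admissible. Condition (B) says that the trivial subgroup is.

Finally, put $d=\operatorname{diam}(T\times\Sigma^1)$. Then $1\le d\le\max(2,\operatorname{diam}T)$. Every $T\times\Sigma^m$ has diameter at most $d$, since any two of its vertices lie in a homomorphic image of $T\times\Sigma^1$.

### The theorem

**Theorem 1.** *Suppose that $2^{k-1}>d$.*

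1. *If every simplex of $L\in\mathbf{sSet}^\Gamma$ has an admissible stabilizer, then the unit $L\to UFL$ is an equivalence. Conversely, if the unit at $\Gamma/H$ is an equivalence, then $H$ is admissible.*
2. *If all subgroups are admissible, then $\mathcal G$ has a cofibrantly generated model structure with generating cofibrations $FI$ and generating trivial cofibrations $FJ$. Its weak equivalences are the homomorphisms that induce $\Gamma$-homotopy equivalences on $|\operatorname{Hom}(T,-)|$. The adjunction $F\dashv U$ is a Quillen equivalence.*

Take $(\Gamma,T)=(\mathbb Z_2,K_2)$, so that $d=2$. The connected bipartite graph $K_2\times\Sigma^n$ has exactly two homomorphisms to $K_2$, so $S(K_2)=\mathbb Z_2$. Also $S(K_2/\mathbb Z_2)=S(\mathbf 1)$ is a point. Both subgroups are therefore admissible, and **part (2) with $k=3$ is exactly the main theorem of [M1, §3.3]**. The case $(\Gamma,T,k)=(1,\mathbf 1,2)$ is the companion theorem there for clique complexes.

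Part (1) contains Theorems 1.1 and 1.2 of [M1], which assume $2^{k-2}>\operatorname{diam}T$. That assumption implies ours when $\operatorname{diam}T\ge1$. For $T=\mathbf 1$ it is vacuous and has to be read as $k\ge2$ (see Section 6), which is our assumption.

### Previous work

Csorba [Cs] realized every finite free $\mathbb Z_2$-complex as a box complex, up to equivariant homotopy. Dochtermann [Do] proved a nonequivariant realization theorem for general $T$. Dochtermann and Schultz [DS] treated free $S_n$-complexes with $T=K_n$.

The model structures are due to Matsushita [M1]. His proof develops equivariant strong collapses of posets and of simplicial complexes, and compares them with $\times$-homotopy of graphs. It then introduces $r$-NDR pairs of complexes and of graphs in order to build thick collars. This apparatus takes seventeen numbered results in [M1, §4].

Minichiello [Mi] obtained the clique-complex structure by transfer through simplicial complexes and reflexive graphs, and proved it proper. He does not treat the box-complex structure, and I know of no other proof of that theorem.

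### What is new

We deduce everything from one statement, which says that $S$ preserves cell attachments up to equivalence. Write $\widetilde K=\mathrm{Sd}^kK$.

**Theorem 2.** *Suppose that $2^{k-1}>d$. Let $K\subset L$ be $\Gamma$-simplicial sets such that every simplex of $L$ outside $K$ has an admissible stabilizer. Then for every homomorphism $FK\to Y$, the canonical map*
$$c:\ SY\cup_{\widetilde K}\widetilde L\longrightarrow S\big(Y\cup_{FK}FL\big)$$
*is an equivalence.*

Here the maps from $\widetilde K$ to $SY$ and from $\widetilde L$ to the target are given by the adjunction $A\dashv S$.

The simplification is to replace the collar of the boundary by the complement of the barycentre, as in the classical excision argument for CW complexes. All the combinatorics then reduces to one nonequivariant lemma about a single simplex (Lemma 4). We need no NDR pairs, no comparison of homotopy theories for posets, complexes and graphs, and no analysis of horns. No result of [M1] is used.

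The argument also gives more. It saves one subdivision whenever $\operatorname{diam}T\ge2$, the resulting bound is sharp, and the model structures are proper (Section 6).

Several ingredients are known, and we prove them in the form we need:

- Invariance under folds goes back to Kozlov [Ko].
- The diameter estimate, and the argument that subdivision preserves folding, are in [Do]; see also [BM].
- Small diameter is used for excision in [M1].
- The comparison of $S$ with $\operatorname{Hom}(T,-)$ is due to Matsushita [M2].

## 2. Standard facts

We use the following results, none of which concerns graphs.

**(F1)** The category $\mathbf{sSet}^\Gamma$ is a cofibrantly generated model category with the equivalences above and generating sets $I,J$ [St]. Its cofibrations are the injections. Equivalences are closed under filtered colimits. The *gluing lemma* holds: an objectwise equivalence between diagrams $\bullet\leftarrow\bullet\hookrightarrow\bullet$ with injective right legs induces an equivalence of pushouts [Hi, 15.10.10].

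**(F2)** The functor $\mathrm{Sd}$ preserves injections. The last-vertex map $\mathrm{Sd}K\to K$ and its adjoint $K\to\mathrm{Ex}K$ are weak equivalences [GJ, §III.4].

These maps are also equivalences in $\mathbf{sSet}^\Gamma$, because both functors commute with fixed points. For $\mathrm{Ex}$ this holds since it is a right adjoint. For $\mathrm{Sd}$ it holds since a simplex of $\mathrm{Sd}K$ is uniquely a pair consisting of a nondegenerate $x\in K_n$ and a simplex of $\mathrm{Sd}\Delta^n$ outside $\mathrm{Sd}\,\partial\Delta^n$. By two-out-of-three, $\mathrm{Ex}$ preserves and reflects equivalences, and the unit $K\to\mathrm{Ex}^k\widetilde K$ is an equivalence.

**(F3)** *Kan's transfer theorem* [Hi, 11.3.2]. Let $F:\mathcal M\rightleftarrows\mathcal N:U$ be an adjunction, where $\mathcal M$ is a cofibrantly generated model category with generating sets $I,J$, and $\mathcal N$ is complete and cocomplete. Suppose that the maps in $FI$ and $FJ$ have small domains, and that $U$ sends transfinite composites of pushouts of maps in $FJ$ to weak equivalences. Then $FI,FJ$ generate a model structure on $\mathcal N$ in which $f$ is a weak equivalence exactly when $Uf$ is, and $F\dashv U$ is a Quillen adjunction.

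**(F4)** A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals [GJ, §IV.1]. A map in $\mathbf{sSet}^\Gamma$ is an equivalence exactly when its realization is a $\Gamma$-homotopy equivalence [Br].

## 3. Folding a subdivided simplex

A vertex $w$ *dominates* a vertex $v\ne w$ if every neighbour of $v$ is a neighbour of $w$. Write $G\searrow G_0$, and say that $G$ *folds* to $G_0$, if $G_0$ is obtained from $G$ by finitely many successive deletions of dominated vertices.

**Lemma 3.** *If $G\searrow G_0$, then the inclusion $SG_0\to SG$ is an equivalence.*

*Proof.* We may assume that $G_0=G-v$, where $w$ dominates $v$. Let $\rho$ send $v$ to $w$ and fix all other vertices. Then $x\sim y$ implies $\rho x\sim y$, and hence $\rho^ax\sim\rho^by$ for all $a,b\in\{0,1\}$. So for $s\in(SG)_n$ and monotone $\varepsilon:[n]\to[1]$, the map
$$(t,i)\mapsto\rho^{\varepsilon(i)}s(t,i)$$
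again lies in $(SG)_n$. This defines an equivariant homotopy $SG\times\Delta^1\to SG$ from the identity to a retraction onto $SG_0$. ∎

**Lemma 4.** *Let $k\ge1$ and $n\ge0$. Put $D=R\,\mathrm{Sd}^k\Delta^n$ and $\partial D=R\,\mathrm{Sd}^k\partial\Delta^n$, and let $o\in D$ be the barycentre of $\Delta^n$. Then:*

- *(a) $D\searrow o$;*
- *(b) $D-o\searrow\partial D$;*
- *(c) every walk from $o$ to $\partial D$ has length at least $2^{k-1}$.*

*Proof.* For a finite reflexive graph $C$, let $C'$ be the graph of nonempty cliques of $C$, two being adjacent when one contains the other. Identify a vertex $v$ with the clique $\{v\}$.

The simplicial sets $\mathrm{Sd}^k\Delta^n$ and $\mathrm{Sd}^k\partial\Delta^n$ are nerves of posets with comparability graphs $D$ and $\partial D$. A further subdivision replaces each poset by its poset of nonempty chains. So increasing $k$ by one replaces $(D,\partial D)$ by $(D',(\partial D)')$. We make two observations.

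(i) *Every induced subgraph $Q$ of $C'$ with $(C-v)'\subset Q\subset C'-v$ folds to $(C-v)'$.*

Let $\sigma$ be minimal among the members of $Q$ containing $v$. Then $\sigma\setminus\{v\}$ is nonempty and belongs to $Q$. It dominates $\sigma$, because all proper subsets of $\sigma$ in $Q$ omit $v$. Delete $\sigma$ and repeat.

(ii) *If $C\searrow C_0$, then $C'\searrow C_0'$.*

We may assume that $C_0=C-v$, where $w$ dominates $v$. Let $\sigma$ be maximal among the remaining cliques that contain $v$ but not $w$. Then $\sigma\cup\{w\}$ is a clique. It dominates $\sigma$, because all remaining proper supersets of $\sigma$ contain $w$. Delete $\sigma$ and repeat. The last clique deleted is $\{v\}$, and then (i) applies.

For $k=1$, the vertex $o$ is adjacent to every vertex and $D-o=\partial D$, so (a) and (b) hold. Statement (a) passes from $k$ to $k+1$ by (ii). So does (b), since (i) and (ii) give
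$$D'-o\searrow(D-o)'\searrow(\partial D)'.$$

For (c), it suffices to find a function $h$ on $D$ that vanishes on $\partial D$, equals $2^{k-1}$ at $o$, and changes by at most $1$ along each edge. For $k=1$, take the indicator function of $o$. Given $h$ on $D$, define $h'(\sigma)=\min_\sigma h+\max_\sigma h$ on $D'$. This vanishes on $(\partial D)'$ and doubles the value at $o$. If $\sigma\subset\tau$ and $h$ has minimum $a$ and maximum $b\le a+1$ on $\tau$, then $h'(\sigma)\in[2a,2b]$ is within $1$ of $h'(\tau)=a+b$. ∎

## 4. Proof of Theorem 2

Call an inclusion $K\subset L$ *good* if $c$ is an equivalence for every $FK\to Y$. Good inclusions have three closure properties.

- A pushout of a good inclusion is good. Indeed, $\mathrm{Sd}^k$ and $F$ preserve pushouts, so the map $c$ is unchanged.
- If $K\subset L$ and $L\subset M$ are good, so is $K\subset M$. With $X=Y\cup_{FK}FL$, its comparison map is the composite
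$$(SY\cup_{\widetilde K}\widetilde L)\cup_{\widetilde L}\widetilde M\to SX\cup_{\widetilde L}\widetilde M\to S(X\cup_{FL}FM).$$
The first arrow is an equivalence by the gluing lemma, and the second by assumption.
- A directed union of good inclusions $K\subset L_\alpha$ is good, since $S$ preserves filtered colimits.

Now $L$ is the directed union of the $\Gamma$-subcomplexes obtained from $K$ by attaching finitely many orbits of nondegenerate simplices. It therefore suffices to treat
$$K=\Gamma/H\times\partial\Delta^n\ \subset\ L=\Gamma/H\times\Delta^n,\qquad H\text{ admissible}.$$
We use induction on $n$. Since $K$ is built from such cells of smaller dimension, $\emptyset\subset K$ is good. Taking $Y=\emptyset$ shows that $\widetilde K\to SFK$ is an equivalence.

Put $E=T/H$. In the notation of Lemma 4, $FK=E\times\partial D$. Given $FK\to Y$, put
$$P=FL=E\times D,\qquad X=Y\cup_{FK}P.$$
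Call $E\times o$ the *centre*, and let $P^-\subset P$ and $X^-\subset X$ be obtained by deleting it.

**Step 1: folding.** We claim that
$$P\searrow E\times o,\qquad P^-\searrow FK,\qquad X^-\searrow Y.\tag{1}$$
If $w$ dominates $v$ in an induced subgraph $C\subset D$, then $(e,w)$ dominates $(e,v)$ in $E\times C$. So the finitely many vertices $(e,v)$ can be deleted in turn. If $\partial D\subset C-v$, the same holds in $Y\cup_{FK}(E\times C)$, because the neighbours of $(e,v)$ there are the images of its neighbours in $E\times C$. Thus (1) follows from Lemma 4(a) and (b).

**Step 2: excision.** We claim that
$$SX=SX^-\cup_{SP^-}SP.\tag{2}$$
The open cell $O=E\times(D\setminus\partial D)$ is an induced subgraph of both $P$ and $X$. A walk in $X$ starting at the centre lifts to $P$ up to its first vertex outside $O$. By Lemma 4(c), it needs at least $2^{k-1}>d$ steps to reach such a vertex.

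Hence a homomorphism $T\times\Sigma^m\to X$ that meets the centre has its image in $O$. The simplices of $SX$ outside $SX^-$ are therefore exactly the simplices of $SO$ that meet the centre. The same description holds for the simplices of $SP$ outside $SP^-$. This proves (2) in each degree.

**Step 3: gluing.** Consider the commutative diagram
$$\begin{array}{ccccc}
SY&\longleftarrow&\widetilde K&\hookrightarrow&\widetilde L\\
\downarrow&&\downarrow&&\downarrow\\
SX^-&\longleftarrow&SP^-&\hookrightarrow&SP.
\end{array}$$
By (2), the induced map of pushouts is $c$. By Lemma 3, $S$ turns each of the three inclusions in (1) into an equivalence.

The left vertical map is one of these. The middle one is the composite of equivalences $\widetilde K\to SFK\to SP^-$. The right one restricts to the unit $\Gamma/H\times o\to S(E\times o)$, which is an equivalence because $H$ is admissible. The inclusions $\Gamma/H\times o\to\widetilde L$ and $S(E\times o)\to SP$ are equivalences, so the right vertical map is one too.

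By the gluing lemma, $c$ is an equivalence. ∎

## 5. Proof of Theorem 1

**The unit.** The unit factors as $L\to\mathrm{Ex}^k\widetilde L\to\mathrm{Ex}^kSFL$. By (F2), it is an equivalence exactly when $\widetilde L\to SFL$ is. If all stabilizers are admissible, this holds by Theorem 2 with $K$ and $Y$ empty. For $L=\Gamma/H$, it is the definition of admissibility. This proves part (1).

**The model structure.** Assume that all subgroups are admissible. Let $K\subset L$ belong to $J$, and let $X=Y\cup_{FK}FL$. Then $SY\to SX$ is the composite
$$SY\longrightarrow SY\cup_{\widetilde K}\widetilde L\xrightarrow{\ c\ }SX.$$
The first map is a pushout of $\widetilde K\subset\widetilde L$, which is a trivial cofibration by (F2). The second is an equivalence by Theorem 2.

Since $S$ preserves filtered colimits, it sends transfinite composites of such maps $Y\to X$ to equivalences. By (F2), so does $U$. The maps in $FI$ and $FJ$ have finite domains. So (F3) gives the model structure and the Quillen adjunction.

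**The Quillen equivalence.** The adjoint of $f:FL\to G$ is the composite of the unit with $Uf$. By part (1), it is an equivalence exactly when $Uf$ is, that is, exactly when $f$ is a weak equivalence. Hence $F\dashv U$ is a Quillen equivalence.

**The weak equivalences.** By (F2), $f$ is a weak equivalence exactly when $Sf$ is an equivalence. By (F4), the following lemma completes the proof. Here $N$ denotes the nerve.

**Lemma 5.** *There are equivalences $SG\leftarrow WG\to N\operatorname{Hom}(T,G)$, natural in $G$.*

*Proof.* Let $WG$ be the diagonal of the bisimplicial $\Gamma$-set whose $(p,q)$-simplices are the pairs
$$\big(\eta_0\le\dots\le\eta_p\text{ in }\operatorname{Hom}(T,G),\ \ s\in(SG)_q\big)\quad\text{with } s(t,i)\in\eta_0(t)\text{ for all }t,i.$$

For fixed $q$, the fibre over $s$ is the nerve of a poset with least element $t\mapsto\{s(t,0),\dots,s(t,q)\}$, so it is contractible. For fixed $p$, the fibre over a chain is the simplicial set $[q]\mapsto V^{q+1}$, where $V=\prod_t\eta_0(t)\neq\emptyset$. This is the nerve of a category in which every object is initial, so it is contractible too. By (F4), both projections from $WG$ are weak equivalences.

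This argument works for any graph in place of $T$, and taking $H$-fixed points gives the same diagram for $T/H$. Hence both projections are equivalences. ∎

A homomorphism $g:T\to G$ gives a vertex $(g,g)$ of $WG$, equivariantly in $g$. So Lemma 5 also shows that admissibility can be stated with $\operatorname{Hom}(T,T/H)$ in place of $S(T/H)$, as in the introduction of [M1].

## 6. Two complements

These are not needed for the proof above.

**Proposition 6.** *The model structures of Theorem 1(2) are proper.*

*Proof.* By Theorem 2 and the gluing lemma, a weak equivalence $Y\to Y_1$ remains one after pushout along $Y\to Y\cup_{FK}FL$, for any $K\subset L$ in $I$. Passing to transfinite composites and retracts gives left properness.

The category $\mathbf{sSet}^\Gamma$ is right proper, as one checks on fixed points. The functor $U$ preserves pullbacks and fibrations, and it preserves and reflects weak equivalences. So $\mathcal G$ is right proper. ∎

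**Proposition 7.** *For every $k\ge1$ there is a pair $(\Gamma,T)$ with $d=2^{k-1}$ for which Theorem 1(1) fails. The values $k=3$ for $K_2$ and $k=2$ for $\mathbf 1$ are the least for which Theorem 1 holds.*

*Proof.* Suppose that the trivial subgroup is admissible, and put $L=\Gamma\times(\Delta^1/\partial\Delta^1)$ and $m=2^k$. Then $FL=T\times Z_m$, where $Z_m$ is the graph on $\mathbb Z/m$ with $x\sim y$ when $x-y\in\{0,\pm1\}$. Thus
$$SFL=ST\times SZ_m\simeq\Gamma\times SZ_m.$$
If the unit at $L$ is an equivalence, then $SZ_m$ must have the homotopy type of a circle.

For $k\le1$, the graph $Z_m$ folds to $\mathbf 1$, so $SZ_m$ is contractible. This applies to both $T=\mathbf 1$ and $T=K_2$.

For $k=2$, take $T=K_2$. The map $(\sigma,\tau)\mapsto(\sigma,\tau+2)$ identifies $B(Z_4)$ with the poset of pairs of disjoint nonempty subsets of a four-element set. This is the face poset of the boundary of the cuboctahedron, so $SZ_4$ has the homotopy type of a $2$-sphere.

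For $k\ge3$, let $T$ be the cycle of odd length $m+1$, with its dihedral group, so that $d=m/2$. Every endomorphism of $T$ is an automorphism. If $f,g$ are the ends of a $1$-simplex of $ST$, then $g(i)$ is adjacent to both $f(i-1)$ and $f(i+1)$, so $g=f$. Hence $ST=\Gamma$, and the trivial subgroup is admissible.

There are homomorphisms $T\to Z_m$ of winding numbers $0$ and $1$. If $f,g$ are the ends of a $1$-simplex of $SZ_m$, each closed walk
$$f(i),\ f(i+1),\ g(i+2),\ g(i+1),\ f(i)$$
has winding number $0$, since $m>4$. Summing over $i$ shows that $f$ and $g$ have the same winding number. So $SZ_m$ is disconnected. ∎
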